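\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\su}{\mathfrak{su}(2)}

\title{Meridian Angles and $SU(2)$-representations of Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every genus one knot has, for each $\theta\in[\pi/3,2\pi/3]$, an irreducible $SU(2)$-representation whose meridian has trace $2\cos\theta$. The interval is sharp. It follows that the cyclic branched cover $\Sigma_d(K)$ of such a knot has an irreducible $SU(2)$-representation for every $d\neq 1,2,4$, and for every $d\geq2$ for which it is an integer homology sphere. The proof combines large holonomy perturbations, the Chern--Simons filtration, and Dehn twists along a torus in the zero-surgery. In arbitrary genus, we find irreducible representations for all covers of large degree of any knot whose determinant is not $1$ or whose exterior has no essential meridional surface. We also extend a theorem of Ghosh, Li and Pinz\'on-Caicedo on homology sphere covers to prime invertible knots, and remove its matrix and Floer-theoretic hypotheses for twists of non-zero linking number.
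\end{abstract}
\maketitle

\section{Introduction}

A homomorphism from a group to $SU(2)$ is irreducible when its image is non-abelian. Problem 3.105(A) of Kirby's list predicts that the fundamental group of every integer homology sphere other than $S^3$ has such a representation. This is known for Seifert fibered homology spheres \cite{FS}, for toroidal ones \cite{LPZ,BS22}, and for surgeries on knots in $S^3$ \cite{KM04}. The hyperbolic case is open. The $d$-fold cyclic branched covers $\Sigma_d(K)$ of knots $K\subset S^3$ supply many hyperbolic examples, and for them the prediction reads as follows.

\begin{conjecture}\label{conj} If $K$ is a non-trivial knot, $d\geq 2$, and $\Sigma_d(K)$ is an integer homology sphere, then $\Sigma_d(K)$ admits an irreducible $SU(2)$-representation.
\end{conjecture}

The conjecture holds for even $d$ \cite{KM10,CNS}, when the Tristram--Levine signature of $K$ is non-zero at a $d$-th root of unity \cite{Her,HKr,CS}, and for quasipositive knots that are not slice \cite{BS18}. Ghosh, Li and Pinz\'on-Caicedo \cite[Theorem 1.2]{GLP} proved it for prime knots that are $2$-periodic, or that come from a tangle adapted to a so-called SICUP matrix. The latter are obtained from the unknot by one twist, with linking number divisible by $d$, subject to a definiteness condition and an inequality for the invariant $\nu^\sharp$. Our main result is the following.

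\begin{theorem}\label{main} Let $K$ be a non-trivial knot and let $d\geq2$ be such that $\Sigma_d(K)$ is an integer homology sphere. Then $\Sigma_d(K)$ admits an irreducible $SU(2)$-representation in each of these cases:
\begin{enumerate}
\item $K$ has genus one;
\item $K$ is prime, and is invertible or $2$-periodic;
\item $K$ is obtained from the unknot $U$ by $\pm1$-surgery on an unknotted curve whose linking number with $U$ is non-zero and not coprime to $d$;
\item $d$ is larger than a constant depending on $K$, and either $\det K\neq1$ or the exterior of $K$ has no essential surface with meridional boundary.
\end{enumerate}
\end{theorem}

Part (2) contains the first case of \cite{GLP} and settles the invertible case, which was left open there. Part (3) contains the second case whenever the linking number is non-zero, and so for all braids; we do not recover that case for linking number zero. These two parts are short deductions from known theorems. Most of the paper is devoted to part (1), which assumes no symmetry and applies to knots that are slice and have trivial Alexander polynomial.

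Parts (1) and (4) come from statements that need no assumption on homology. Let $\mu$ be a meridian of $K$ and put
\[
\Theta(K)=\{\theta\in[0,\pi] : \tr\rho(\mu)=2\cos\theta \text{ for some irreducible } \rho:\pi_1(S^3\setminus K)\to SU(2)\}.
\]
Kronheimer and Mrowka proved that $\pi/2\in\Theta(K)$ for every non-trivial knot \cite[Corollary 7.17]{KM10}. In genus one we determine all the angles with this property.

\begin{theorem}\label{genusone} If $K$ has genus one, then $[\pi/3,2\pi/3]\subset\Theta(K)$. Consequently $\Sigma_d(K)$ admits an irreducible $SU(2)$-representation for every $d\geq3$ with $d\neq4$.
\end{theorem}

The figure-eight knot has $\Theta(4_1)=[\pi/3,2\pi/3]$ \cite{Bur,Kla}, so the interval cannot be enlarged. The same knot accounts for the excluded degrees: $\Sigma_2(4_1)$ is a lens space, and $\Sigma_4(4_1)=\Sigma_2(8_{18})$ has no irreducible representation \cite{Cor,SZ}.

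\begin{theorem}\label{large} Let $K$ be a non-trivial knot. If $\det K\neq 1$, or if the exterior of $K$ has no essential surface with meridional boundary, then $\Theta(K)$ contains an open interval. Consequently $\Sigma_d(K)$ admits an irreducible $SU(2)$-representation for all sufficiently large $d$.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. Remark \ref{left} describes what remains.

The holonomy perturbations in the proof of Theorem \ref{genusone} are those of Floer, as used in \cite{BD,KM04,Zen}. In those applications to representations the perturbation removes every critical point. Ours instead separates the critical points in the Chern--Simons filtration. The final step, that a map which strictly lowers this filtration cannot be an isomorphism on non-zero Floer homology, is in the spirit of Daemi \cite{Dae} and Daemi--Lidman--Miller Eismeier \cite{DLM}. The first case of Theorem \ref{large} builds on the deformation theory of dihedral representations \cite{HKl,BB,BF}, which requires a cohomological hypothesis; we show that some dihedral representation always satisfies it. The second case adapts the arguments of \cite{DG,BZ} on the $A$-polynomial.\\

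\textbf{Outline:} Section \ref{covers} relates $\Theta(K)$ to branched covers and proves parts (2) and (3) of Theorem \ref{main}. Section \ref{instantons} proves the main technical theorem, which shows how a gap in $\Theta(K)$ constrains the flat connections on the zero-surgery. Section \ref{applications} proves Theorems \ref{genusone} and \ref{large}, and with them parts (1) and (4).

\section{Symmetric Knots, Twisted Knots and Branched Covers}\label{covers}

We identify $SU(2)$ with the unit quaternions, and say that an element conjugate to $e^{i\alpha}$, $\alpha\in[0,\pi]$, has \emph{angle} $\alpha$. Write $X$ for the exterior of $K$, $\Gamma$ for its fundamental group, and $\mu,\lambda$ for the meridian and longitude. Since $\mu$ normally generates $\Gamma$, the set $\Theta(K)$ contains neither $0$ nor $\pi$. Multiplying by the non-trivial character $\Gamma\to\{\pm1\}$ shows that it is invariant under $\theta\mapsto\pi-\theta$.

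\begin{lemma}\label{angles} If $\pi k/d\in\Theta(K)$ for an integer $k$ with $2k\neq d$, then $\Sigma_d(K)$ admits an irreducible $SU(2)$-representation.
\end{lemma}

\begin{proof} Let $\rho$ be irreducible with $\rho(\mu)$ of angle $\pi k/d$. Let $\ell:\Gamma\to\Z$ be the abelianization and $\Gamma_d=\ell^{-1}(d\Z)$. The representation $\gamma\mapsto(-1)^{k\ell(\gamma)/d}\rho(\gamma)$ of $\Gamma_d$ kills $\mu^d$, so it descends to $\pi_1(\Sigma_d(K))$. Suppose it is reducible, so that $\rho(\Gamma_d)$ is abelian. This group is not central, since otherwise $\rho(\Gamma)$ would be abelian. It therefore lies in a unique maximal torus, which $\rho(\Gamma)$ normalizes. As $\rho$ is irreducible and $\mu$ normally generates, $\rho(\mu)$ lies in the normalizer but not in the torus. It is then traceless, contrary to $2k\neq d$.
\end{proof}

The next lemma is standard; compare \cite{Kla}.

\begin{lemma}\label{closed} If $\Delta_K$ has no root on the unit circle, then $\Theta(K)$ is compact.
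\end{lemma}

\begin{proof} At an abelian representation with meridian $e^{i\alpha}$ we have $\su=\R\oplus\C$, where $\mu$ acts on $\C$ by $e^{2i\alpha}$. Since $\Delta_K(e^{2i\alpha})\neq0$, the space of cocycles has dimension $3$. The abelian representations form a $3$-manifold, so they are open in $\operatorname{Hom}(\Gamma,SU(2))$. The irreducible ones thus form a compact set.
\end{proof}

We will quote two further results.

\begin{theorem}[\cite{Her,HKr}]\label{signature} If $\theta\in(0,\pi)$ satisfies $\Delta_K(e^{2i\theta})\neq0$ and $\sigma_K(e^{2i\theta})\neq0$, then $\theta\in\Theta(K)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{GLP}}]\label{double} If the double branched cover of a non-trivial knot in an integer homology sphere is an integer homology sphere, then it admits an irreducible $SU(2)$-representation.
\end{theorem}

When a finite cyclic group acts on a connected manifold with a fixed point, the quotient map is surjective on fundamental groups. In particular, $\pi_1(\Sigma_d(K))$ surjects onto $\pi_1(\Sigma_p(K))$ when $p$ divides $d$. With Theorem \ref{double}, this gives Conjecture \ref{conj} for even $d$.

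\begin{proof}[Proof of Theorem \ref{main}(2)] Put $\Sigma=\Sigma_d(K)$. It is irreducible because $K$ is prime \cite{Plo}, and it is not $S^3$ by the Smith conjecture \cite{MB}. If $K$ is a satellite, then $\Sigma$ is toroidal and \cite{LPZ,BS22} apply. Torus knots are strongly invertible, and so are invertible hyperbolic knots \cite{Kaw}. We may therefore assume that $(S^3,K)$ has an orientation-preserving involution with a fixed point $x\notin K$.

This involution acts on $H_1(X)$ by $\pm1$, so it lifts to $\Sigma$. Choose a lift $\iota$ fixing a preimage of $x$. Then $\iota^2$ is a deck transformation that fixes a point off the branch locus, so $\iota^2=1$. By Smith theory the fixed set of $\iota$ is a circle. Hence $\Sigma$ is the double cover of $Z=\Sigma/\iota$ branched along a knot, and $Z$ is a homology sphere because $\pi_1(\Sigma)$ surjects onto $\pi_1(Z)$. If that knot were trivial, then $\Sigma=Z\#Z$, which is impossible for an irreducible manifold other than $S^3$. Now apply Theorem \ref{double}.
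\end{proof}

Since $K\#K$ is $2$-periodic for every $K$, removing primality from part (2) would amount to proving all of Conjecture \ref{conj}.

\begin{proof}[Proof of Theorem \ref{main}(3)] Let $w\neq0$ be the linking number, and let $p$ be a prime dividing both $w$ and $d$. We may assume that $d$, and so $p$, is odd. The knot $K$ bounds a disk in a punctured copy of $M=\pm\mathbb{CP}^2$ whose class $\xi$ is $w$ times a generator. For a disk whose class is divisible by $p$, the inequality of Viro and Gilmer \cite{Vir,Gil} states that
\[
\left|\sigma_K(e^{2\pi i/p})+\sigma(M)-\frac{2(p-1)}{p^2}\,\xi\cdot\xi\right|\leq b_2(M).
\]
Hence $|\sigma_K(e^{2\pi i/p})|\geq 2(p-1)-2>0$. An Alexander polynomial has no root of prime order, so $\pi/p\in\Theta(K)$ by Theorem \ref{signature}. Apply Lemma \ref{angles} with $k=d/p$.
\end{proof}

\section{Holonomy perturbations and $SU(2)$ representations}\label{instantons}

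Let $Y=X\cup V$ be the zero-surgery on $K$. Here $V=S^1\times D$ has coordinates $\tau\in\R/\Z$ and $z=x+iy$, the circle factor is $\mu$, and $\partial D$ is $\lambda$. Let $J$ be the core of $V$, and let $P\to Y$ be the $SO(3)$-bundle with $w_2(P)\neq0$. For a flat connection $A$ on $P$ and a knot $J'\subset Y$, let $\alpha_{J'}(A)\in[0,\pi/2]$ be half the rotation angle of the holonomy of $A$ around $J'$. The goal of this section is the following statement, which holds in any genus.

\begin{theorem}\label{localize} Let $K$ be a non-trivial knot such that $\Delta_K$ has no root on the unit circle, and let $\theta\in(0,\pi/2)\setminus\Theta(K)$. Let $J_1,\dots,J_r$ be images of $J$ under orientation-preserving diffeomorphisms of $Y$. Then there is a flat connection $A$ on $P$ with $\alpha_{J_s}(A)>\theta$ for all $s=1,\dots,r$.
\end{theorem}

For each $s$ we will construct a chain map on the Floer complex of $(Y,P)$ that induces the identity on homology, and that lowers the Chern--Simons level of every generator with $\alpha_{J_s}<\theta$. The hypotheses of the theorem are in force throughout the section.

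\subsection{Conventions} We use the standard transversality, compactness and gluing theory for instantons with holonomy perturbations; see \cite[Chapters 3--5]{Don}, \cite[Section 3]{KM11}, and, for $U(1)$-reducible limits, \cite{ME}. The gauge group consists of the determinant-one transformations. We identify $\su$ with the imaginary quaternions, with $\langle i,i\rangle=1$, and normalize the Chern--Simons functional by
\[
d\,\CS_A(a)=\int_Y\langle a\wedge F_A\rangle .
\]
Its periods are then $2\pi^2\Z$. We divide only by gauge transformations that preserve $\CS$, so that $\CS$ is real-valued and Floer complexes are $\Z$-graded and $8$-periodic.

Let $\mathcal D$ be a self-adjoint operator on $(\Omega^0\oplus\Omega^1)(\ad P)$ that differs by a bounded operator from the extended Hessian of $\CS$ at $A$. Let $\gr(A,\mathcal D)$ be the net number of eigenvalues that become strictly negative along a path from a fixed reference pair to $(A,\mathcal D)$. By the index theorem on $S^1\times Y$, the quantity
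\[
\nu(A,\mathcal D)=\CS(A)-\tfrac{\pi^2}{4}\gr(A,\mathcal D)
\]
is invariant under all $SO(3)$ gauge transformations. We use the same notation on other $3$-manifolds.

If $A$ is a critical point of a perturbation $L$ of $\CS$, we take $\mathcal D$ to be the extended Hessian of $L$. We then write $\gr(A)$ and $\nu(A)$, and put
\[
n(A)=L(A)-\tfrac{\pi^2}{4}\gr(A).
\]
In this case $\ker\mathcal D=H^0_A\oplus H^1_A$. Here $H^0_A$ consists of the parallel sections, and $H^1_A$ of the solutions of the linearized critical point equation modulo $d_A$-exact forms. These spaces do not depend on the metric, so neither does $\gr(A)$. Downward gradient trajectories between non-degenerate irreducible critical points $x$ and $y$ have index $\gr(x)-\gr(y)$.

The manifold $Y$ is irreducible \cite{Gab}, and $w_2(P)$ is non-zero on a capped-off Seifert surface. By \cite[Theorem 7.21]{KM10}, the instanton homology of $(Y,P)$ is therefore non-zero over $\C$. By universal coefficients,
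\begin{equation}\label{nonzero}
I_*(Y,P;\Z/2)\neq0 .
\end{equation}
All complexes below have coefficients in $\Z/2$.

\subsection{The perturbation} By Lemma \ref{closed}, we can choose
\[
0<\theta_0<\theta_1<\theta_2<\theta<\theta_3<\pi/2
\]
so that $\Theta(K)$ misses $[0,\theta_1]\cup[\theta_2,\theta_3]$. Fix a smooth function $\psi$ on $[0,\pi/2]$ that equals $0$ outside $(\theta_0,\theta_3)$ and $1$ on $[\theta_1,\theta_2]$, with $\psi'>0$ on $(\theta_0,\theta_1)$ and $\psi'<0$ on $(\theta_2,\theta_3)$. For a positive integer $N$, let $f\geq0$ be the even $\pi$-periodic function with
\[
f(\alpha)=2\pi N\int_\alpha^{\pi/2}\psi\qquad(0\leq\alpha\leq\pi/2).
\]
Fix a $2$-form $\omega=q(z)\,dx\wedge dy$ with $q\geq0$, supported in the interior of $D$ and of integral $1$, and write $\omega=d\eta$ on $D$. Define
\[
\Phi(A)=\int_D f(\alpha_z(A))\,\omega\ \geq0,
\]
where $\alpha_z(A)$ is the angle of an $SU(2)$ lift of the holonomy around $S^1\times\{z\}$. We study $\CS\pm\Phi$, and write $g=\pm f$ accordingly.

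The critical point equation is $F_A+\mathcal V(A)=0$, where $\mathcal V(A)$ is an $\su$-valued multiple of $\omega$. By \cite[Lemma 5]{BD} (see also \cite[Section 2]{KM04}), a critical point is flat on $X$, and on $V$ it is gauge equivalent to
\begin{equation}\label{model}
i\bigl(\alpha\,d\tau-g'(\alpha)\eta\bigr).
\end{equation}
Its holonomy on $X$ lifts to $\rho:\Gamma\to SU(2)$ with $\rho(\mu)=e^{\pm i\alpha}$ and $\rho(\lambda)=-e^{\pm ig'(\alpha)}$. The minus sign in front records $w_2(P)\neq 0$. We cannot have $\alpha\in\pi\Z$, since then $\rho$ would be central and $\rho(\lambda)=-1$. Using the symmetries $\alpha\mapsto-\alpha$ and $\alpha\mapsto\alpha+\pi$ to arrange $\alpha\in(0,\pi/2]$, we find three kinds of critical points.
\begin{itemize}
\item \emph{Inner:} $\rho$ is irreducible and $\alpha>\theta_3$. These are exactly the flat connections on $P$ with $\alpha_J>\theta$, and $\Phi$ vanishes identically near them.
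\item \emph{Outer:} $\rho$ is irreducible and $\theta_1<\alpha<\theta_2$. Here $g'(\alpha)=\mp2\pi N$, $g''(\alpha)=0$ and $\rho(\lambda)=-1$.
\item \emph{Reducible:} $\rho$ is abelian, and the connection has stabilizer $U(1)$.
\end{itemize}

\begin{lemma}\label{linear} Let $\alpha\notin\pi\Z$. Modulo exact forms, every solution on $V$ of the equation linearized at \eqref{model} is a real multiple of $i(d\tau-g''(\alpha)\eta)$. A solution that vanishes near $\partial V$ equals $d_A\xi$ for some $\xi$ vanishing near $\partial V$. In particular, $H^1_A$ injects into $H^1(X;\ad\rho)$ at every critical point.
\end{lemma}

\begin{proof} Split $\su=\R i\oplus\C$. The operator $\nabla_\tau$ is invertible on the $\C$ summand, since $e^{2i\alpha}\neq1$. After adding an exact form, we can thus write a solution as $a=i\,c(z)\,d\tau+a_D$, where $c$ is real and $a_D$ has no $d\tau$ component. The terms of the equation involving $d\tau$ say that $\nabla_\tau a_D=i\,dc$. So the $\C$ part of $a_D$ vanishes. Averaging over $\tau$ shows that $c$ is constant and that $a_D$ is independent of $\tau$. The remaining equation is $da_D=-ig''(\alpha)c\,\omega$, which gives the first claim.

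If $a$ vanishes near $\partial V$, then $c=0$, so $a=d_A\xi$. Near $\partial V$ the section $\xi$ is parallel, hence a constant multiple of $i$, and we may subtract this constant on all of $V$.
\end{proof}

Thus $\dim\ker\mathcal D$ is bounded at all critical points by a constant independent of $N$.

\subsection{Outer critical points} Although $\Phi\geq0$, adding it to $\CS$ pushes the outer critical points \emph{down} once their grading is taken into account. In this subsection, $O(1)$ denotes a quantity bounded independently of $N$ and of the critical point.

\begin{proposition}\label{outer} An outer critical point $A$ of $\CS\pm\Phi$ satisfies
\[
n(A)=g(\alpha)+g'(\alpha)\left(\tfrac\pi2-\alpha\right)+O(1)=\mp2\pi N\int_\alpha^{\pi/2}(1-\psi)+O(1).
\]
The last integral is at least $\pi/2-\theta_3$.
\end{proposition}

\begin{proof} Put $\sigma=-g'(\alpha)\in2\pi\Z$. Since $\pm\Phi(A)=g(\alpha)$, we must show that
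\[
\nu(A)=\sigma(\alpha-\pi/2)+O(1).
\]
Let $V'$ be a second copy of $V$. As $\rho(\lambda)=-1$, the connection $A|_X$ extends to a flat connection $A'$ on $Y'=X\cup V'$. The flat connections form a compact set modulo gauge, so $\nu(A')=O(1)$. Gluing $A|_V$ to $A'|_{V'}$ gives a critical point $A''$ on $S=V\cup-V'=S^1\times S^2$, with the perturbation supported in $V$.

\emph{Step 1: $\nu(A'')=\sigma(\alpha-\pi/2)+O(1)$.} The bundle over $S$ is trivial. The connection $A''$ is the member $u=\alpha$ of the family $A_u=i(u\,d\tau+\zeta)$, $0<u<\pi$, where $\zeta$ is a connection over $S^2$ with curvature $\sigma\omega$. Each $A_u$ is critical for the perturbation defined by a class function of $SU(2)$ that is linear of slope $-\sigma$ near $u$. Let $\mathcal D_u$ be the corresponding extended Hessian. Then $\mathcal D_\alpha$ is the one at $A''$, because $g''(\alpha)=0$. By Lemma \ref{linear}, $\dim\ker\mathcal D_u=2$ for all $u$, so $\gr(A_u,\mathcal D_u)$ is constant. Since $\frac{d}{du}\CS(A_u)=\sigma$, we get
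\[
\nu(A'')=\nu(A_{\pi/2},\mathcal D_{\pi/2})+\sigma(\alpha-\pi/2).
\]
Give $S$ a product metric, and consider the reflection $\tau\mapsto-\tau$ followed by the $SO(3)$ gauge transformation taking $A_{-u}$ to $A_{\pi-u}$. This operation fixes $A_{\pi/2}$. Up to additive constants, it negates both $\CS$ and the linear perturbation, so it conjugates $\mathcal D_{\pi/2}$ to its negative. Along any path of pairs $(A,\mathcal D)$, reflecting and negating the operator reverses both the change in $\CS$ and the spectral flow. It therefore changes $\nu$ to $-\nu$, up to a fixed constant and a multiple of $\dim\ker\mathcal D$. Hence $\nu(A_{\pi/2},\mathcal D_{\pi/2})=O(1)$.

\emph{Step 2: $\nu(A)=\nu(A')+\nu(A'')+O(1)$.} Let $\Pi$ be a disk with three boundary punctures, viewed as strip-like ends. Attach $\R\times X$, $\R\times V$ and $\R\times V'$ to $\Pi\times T^2$ along its three boundary components. The result is a $4$-manifold $W$ with an incoming cylindrical end $Y$ and outgoing ends $Y'$ and $S$. Pulling back our connections gives a connection $B$ on $W$ with limits $A$, $A'$ and $A''$. It satisfies $\mathcal F(B)=0$, where
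\[
\mathcal F(B)=F_B+\mathcal V(B)
\]
and $\mathcal V$ is the translation-invariant perturbation on $\R\times V$. Let $Q$ be the linearization of $\mathcal F$ at $B$. Consider $d_B^*\oplus Q^+$ on Sobolev spaces of forms with a small exponential decay rate. As $\langle F_B\wedge F_B\rangle=0$, the index theorem gives
\begin{equation}\label{index}
\tfrac{\pi^2}{4}\ind(d_B^*\oplus Q^+)=-\nu(A)+\nu(A')+\nu(A'')+O(1).
\end{equation}
The error depends only on $W$, on $w_2$ of the bundle, on the reference pairs, and on the dimensions of the kernels at the ends.

We bound the kernel of this operator. The integral $\int_W\langle\mathcal F\wedge\mathcal F\rangle$ depends only on the limits of a connection: indeed $\mathcal V\wedge\mathcal V=0$, and the integral of $\langle F\wedge\mathcal V\rangle$ is the total change of the perturbing function along $\R\times V$. Evaluating at $B+\epsilon a$ and taking the coefficient of $\epsilon^2$ gives $\|Q^+a\|=\|Q^-a\|$ for decaying $a$. So an element $a$ of the kernel satisfies $Qa=0$. It then defines a twisted cohomology class on the complement of $\R\times V$, which is homotopy equivalent to $Y'$.

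Suppose this class is zero. After subtracting an exact form, $a$ is supported in the interior of $\R\times V$ and is in temporal gauge. The equation $Qa=0$ says that it is independent of time and solves the linearized equation on $V$. By Lemma \ref{linear} it is exact. Thus the original form is $a=d_B\xi$, and $\xi$ is bounded because $a$ decays exponentially. Integrating by parts against $d_B^*a=0$ gives $a=0$. Hence the kernel has dimension at most $\dim H^1(Y';\ad A')=O(1)$, and the right side of \eqref{index} is bounded above.

Finally, reverse the orientation of $W$, keeping $B$ and $\mathcal F$. The kernel is bounded in the same way, while each $\nu$ changes sign up to $O(1)$. So the right side of \eqref{index} is also bounded below.
\end{proof}

\subsection{Reducible critical points} The perturbation creates reducible critical points. We show that, for a suitable metric, they do not interfere with Floer homology. For $R>0$, equip $Y$ with a metric that is independent of $R$ on $X$ and equals
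\[
d\tau^2+(1+Rq(z))(dx^2+dy^2)
\]
on $V$.

\begin{proposition}\label{reducible} Fix $N$. The reducible critical points of $\CS\pm\Phi$ have $H^1_A=0$. If $R$ is sufficiently large, and $p$ is then a sufficiently small holonomy perturbation, every non-constant reducible trajectory of $\CS\pm\Phi+p$ from $x$ to $y$ satisfies $\gr(x)>\gr(y)$.
\end{proposition}

\begin{proof} Let $h$ be a closed $1$-form on $Y$ equal to $d\tau$ on $V$. Up to gauge, a reducible connection has the form $A_0+ia$, where $a$ is a real $1$-form and $A_0$ is an abelian connection with curvature $i\pi m\omega$ that equals $i\pi m\eta$ on $V$. Here $m$ is a positive odd integer, and it is constant along a reducible trajectory. Fix $m$ and put $A_\alpha=A_0+i\alpha h$ for $\alpha\in\R$. Up to a constant, the value of $\CS\pm\Phi$ at $A_\alpha$ is
\[
G(\alpha)=\pi m\alpha+g(\alpha).
\]
Modulo exact forms $a$, the critical points are the $A_\alpha$ with $G'(\alpha)=0$. If $m>2N$ there are none. If $m<2N$, there are exactly two in each interval $(k\pi,(k+1)\pi)$: a non-degenerate local maximum $\alpha_k^+$ of $G$, followed by a non-degenerate local minimum $\alpha_k^-$. They satisfy $G(\alpha_k^+)>G(\alpha_k^-)$, and both are at distance more than $\theta_0$ from $\pi\Z$.

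\emph{Gradings.} Since $\Delta_K(e^{2i\alpha})\neq0$, the group $H^1(X;\ad\rho)$ is spanned by $ih$. This class has period zero on $\lambda$, so by Lemma \ref{linear} it extends over $V$ exactly when $g''(\alpha)=0$. This proves the first assertion.

Now replace $g$ by the linear function of slope $-\pi m$. Every $A_\alpha$ with $k\pi<\alpha<(k+1)\pi$ becomes critical, with kernel of constant dimension, so these have the same grading. Restoring the second derivative adds to the Hessian $g''(\alpha)$ times a positive semidefinite form that is positive on $ih$, and $H^1_A=0$ as soon as a positive multiple of this term is added. Hence $\gr(A_{\alpha_k^+})=\gr(A_{\alpha_k^-})+1$. The connections $A_\alpha$ and $A_{\alpha+\pi}$ are $SO(3)$ gauge equivalent, and $G(\alpha+\pi)-G(\alpha)=\pi^2m$, so their gradings differ by $4m$. Altogether,
\[
\gr(A_{\alpha_k^-})=c+4mk,\qquad \gr(A_{\alpha_k^+})=c+4mk+1
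\]
for some constant $c$. These critical points persist, with the same gradings, when a small $p$ is added.

A non-constant trajectory that preserves $k$ must run from $\alpha_k^+$ to $\alpha_k^-$. One that lowers $k$ lowers the grading by at least $4m-1$. It remains to exclude trajectories that raise $k$.

\emph{A barrier.} Let $A_0+ia(t)$ be such a trajectory, in temporal gauge, and put $e(t)=\|\dot a(t)\|^2_{L^2}$. We have $G(\alpha)-G(\alpha')\leq\max f$ whenever $\alpha<\alpha'$. So for small $p$,
\begin{equation}\label{energy}
\int e\,dt\leq\max f+1 .
\end{equation}
Put $\phi(t,z)=\int_{S^1\times\{z\}}a(t)$ and $\bar\phi(t)=\int_D\phi\,\omega$. The flow equation is
\[
\dot a=-*\bigl(\pi m\omega+da+g'(\phi)\omega\bigr)-\nabla p .
\]
In what follows, $C$ denotes constants that may depend on $N$ but not on $R$. Take the $L^2$ inner product with $h$. The part $Rq\,d\tau\,dx\,dy$ of the volume form contributes $R\,d\bar\phi/dt$ to the left side, and the rest of the left side is at most $C\sqrt e$ in absolute value. Thus
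\begin{equation}\label{drift}
R\frac{d\bar\phi}{dt}\leq-\pi m-\int_Dg'(\phi)\,\omega+C\sqrt e+\|h\|\,\|\nabla p\| .
\end{equation}
The derivative of $\phi$ along $D$ is the integral over $S^1$ of the $d\tau$ components of $da$. The Dirichlet integral on $D$ is conformally invariant, so the flow equation gives $\|d_z\phi\|_{L^2(D)}\leq\sqrt e+\|\nabla p\|$.

Suppose that $\bar\phi(t)$ is within $\theta_0$ of $\pi\Z$. Then $g'(\bar\phi)=0$, so $|g'(\phi)|\leq C|\phi-\bar\phi|$, and the Poincar\'e inequality on the Euclidean disk gives
\[
\left|\int_Dg'(\phi)\,\omega\right|\leq C\bigl(\sqrt e+\|\nabla p\|\bigr).
\]
Given $R$, take $p$ so small that the terms involving $\nabla p$ contribute at most $1$ to \eqref{drift}. At such times we obtain
\[
R\frac{d\bar\phi}{dt}\leq-2+C\sqrt e\leq\frac{C^2e}{8}.
\]
To raise $k$, the function $\bar\phi$ must cross an interval $[j\pi-\theta_0,j\pi+\theta_0]$ upwards. By \eqref{energy} this forces $2\theta_0R\leq C^2(\max f+1)/8$, which fails for large $R$.
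\end{proof}

\subsection{Floer complexes} We choose $N$ large, then $R$ as in Proposition \ref{reducible}, and then a small generic holonomy perturbation $p$. Put
\[
L_0=\CS+p,\qquad L_\pm=\CS\pm\Phi+p .
\]
We use a fixed metric for $L_0$, and the metric with parameter $R$ for $L_\pm$. Genericity means that all critical points are non-degenerate and all irreducible trajectories are regular. Let $C_0$ be the Floer complex of $L_0$, which has no reducible critical points. Let $C_\pm$ be generated by the irreducible critical points of $L_\pm$, with $\partial$ counting trajectories of index one. Each of these groups has finite dimension in every degree.

A generator is called inner or outer according to the nearby unperturbed critical points; for $C_0$ this means $\alpha_J>\theta$ or $\alpha_J<\theta$. Since $\Phi$ vanishes near the inner critical points, the three complexes have exactly the same inner generators, with the same gradings and the same critical values.

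Continuation maps count solutions of the gradient flow equation for
\[
L_t=\CS+p+\chi(t)\Phi,
\]
with a time-dependent metric. We define $\kappa_+:C_+\to C_0$ with $\chi$ decreasing from $1$ to $0$, and $\kappa_-:C_0\to C_-$ with $\chi$ decreasing from $0$ to $-1$. To achieve transversality we add an auxiliary perturbation, compactly supported in time and as small as we wish. Without it, a solution from $x$ to $y$ satisfies
\begin{equation}\label{action}
L_{-\infty}(x)-L_{+\infty}(y)=\int\|\dot A\|^2dt-\int\chi'(t)\,\Phi(A(t))\,dt\ \geq\ \int\|\dot A\|^2dt .
\end{equation}

\begin{lemma}\label{complexes} The groups $C_\pm$ are chain complexes, the maps $\kappa_\pm$ are chain maps, and $\kappa_+$ is surjective on homology.
\end{lemma}

\begin{proof} Define $\kappa':C_0\to C_+$ by reversing the homotopy used for $\kappa_+$. We claim that the usual proofs of $\partial^2=0$, of the chain map identities, and of $\kappa_+\kappa'\simeq\mathrm{id}$ apply. It suffices to exclude breaking at reducibles in the moduli spaces they use.

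Each continuation solution that occurs has a limit at a critical point of $L_0$, so it is irreducible. Consider a broken trajectory with irreducible ends. Its index is the sum of the indices of its irreducible pieces, plus a contribution from each maximal string of reducible critical points $x_1,\dots,x_k$ ($k\geq1$) joined by reducible trajectories. That contribution is $1+\gr(x_1)-\gr(x_k)$, which is at least $1$ by Proposition \ref{reducible}. Irreducible gradient trajectories have index at least $1$, and continuation solutions have index at least $0$.

Breaking at a reducible therefore requires index at least $3$ for gradient trajectories, at least $2$ for continuation solutions, and at least $1$ for the composite of two continuations. The three proofs use only indices at most $2$, $1$ and $0$, respectively. At finite values of the parameter in the chain homotopy, breaking occurs only at critical points of $L_0$. Bubbling costs $8$ in the index and is excluded by the same count.
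\end{proof}

Modulo the full gauge group, the flat connections on $P$ have finitely many components. The functional $\CS$ is constant on each component, so its critical values form a discrete set. Each component is entirely inner or entirely outer. A generator $x$ of $C_0$, or an inner generator of $C_\pm$, lies near a unique component $Z(x)$. Define its \emph{level} to be $\CS(Z(x))$. Write $y\preceq x$ if $y$ has strictly smaller level than $x$, or if $Z(y)=Z(x)$. This relation is transitive.

\begin{proposition}\label{projector} For all sufficiently small generic $p$, there is a degree-preserving chain map $\Psi:C_0\to C_0$ that induces the identity on homology and has the following property. If a generator $y$ occurs in $\Psi(x)$, then either $y$ has strictly smaller level than $x$, or $Z(y)=Z(x)$ and this component is inner.
\end{proposition}

\begin{proof} \emph{Step 1: discarding the outer generators of $C_\pm$.} A small perturbation changes the grading of a critical point by at most $\dim\ker\mathcal D$. So there is a constant $M$, independent of $N$, such that $|n|\leq M$ on the generators of $C_0$ and on the inner generators of $C_\pm$, provided $p$ is small. By Proposition \ref{outer}, we can choose $N$ so that, for small $p$,
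\[
n<-M-3\ \text{ on outer generators of }C_+,\qquad n>M+3\ \text{ on outer generators of }C_- .
\]
If $y$ occurs in $\partial x$, then $n(y)\leq n(x)+\pi^2/4$. If $y$ occurs in $\kappa_\pm(x)$, then $n(y)\leq n(x)+1$ by \eqref{action}.

Consequently, the outer generators of $C_+$ span a subcomplex, and $\kappa_+$ vanishes on it. Let $\bar C_+$ be the quotient complex and $\bar\kappa_+:\bar C_+\to C_0$ the induced map, which is still surjective on homology. Likewise, the inner generators of $C_-$ span a subcomplex $\bar C_-$, and it contains the image of $\kappa_-$. Both $\bar C_+$ and $\bar C_-$ have the inner generators as a basis.

\emph{Step 2: the composite $E=\kappa_-\bar\kappa_+:\bar C_+\to\bar C_-$ is an isomorphism.} By \eqref{action}, a continuation solution strictly lowers the critical value unless it is constant. The constant solution at an inner generator has index zero, and it has no kernel by the linearization of \eqref{action}, so it is regular. Up to periodicity there are finitely many pairs of generators of equal degree. By compactness, a sufficiently small auxiliary perturbation does not change the counts for pairs whose critical value does not drop.

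Thus, for an inner generator $x$, both $\bar\kappa_+(x)$ and $\kappa_-(x)$ equal $x$ plus generators with smaller value of $\CS+p$. For an outer generator $x$ of $C_0$, every term of $\kappa_-(x)$ has smaller value. Hence $E-1$ strictly lowers $\CS+p$, and it is nilpotent in each degree.

\emph{Step 3: if $y$ occurs in $\bar\kappa_+(x)$ or in $\kappa_-(x)$, then $y\preceq x$.} For small perturbations, \eqref{action} and the discreteness of the levels show that the level cannot increase. Suppose that the claim fails along a sequence of perturbations tending to zero. We obtain solutions joining distinct components of equal level, so that $\int\|\dot A\|^2dt\to0$. At least one of the two components is inner. After using periodicity and passing to a subsequence, we may assume it is a fixed component $Z$.

Choose a neighborhood $U$ of $Z$ such that $\Phi$ vanishes near $\overline U$ and $\overline U$ contains no flat connection outside $Z$. Each solution meets $\partial U$, and we translate time so that this happens at $t=0$. The energy is too small for bubbling. By Uhlenbeck compactness, a subsequence converges near $t=0$ to a constant solution lying in $\partial U$. As $\Phi$ vanishes there, this solution is flat, which is a contradiction.

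\emph{Step 4.} Put $\Psi=\bar\kappa_+E^{-1}\kappa_-$. Then $\Psi\bar\kappa_+=\bar\kappa_+$. Since $\bar\kappa_+$ is surjective on homology, $\Psi$ induces the identity. In each degree $E^{-1}$ is a polynomial in $E$, so it respects $\preceq$. If $y$ occurs in $\Psi(x)$, there is therefore an inner generator $x'$ with $y\preceq x'\preceq x$. This is the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localize}] Every diffeomorphism of $Y$ preserves $w_2(P)$, so the preceding construction applies with any $J_s$ in place of $J$. The functionals $L_\pm$ and their metrics depend on $s$. However, we can use one metric and one small generic $p$ for $L_0$, since only finitely many conditions are imposed. We obtain chain maps $\Psi_1,\dots,\Psi_r$ on the same complex $C_0$.

Suppose that no flat connection has $\alpha_{J_s}>\theta$ for every $s$. Then no component is inner for every $s$, so $\Psi_1\cdots\Psi_r$ strictly lowers the level of every generator. It is therefore nilpotent in each degree. It also induces the identity on homology. Hence $H_*(C_0)=0$, contradicting \eqref{nonzero}.
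\end{proof}

\section{Branched covers admitting $SU(2)$ representations}\label{applications}

We now produce intervals in $\Theta(K)$, first in genus one and then in arbitrary genus.

\subsection{Genus one knots} In genus one, the zero-surgery contains a torus that meets $J$ once. Dehn twists along this torus supply the diffeomorphisms needed in Theorem \ref{localize}.

\begin{proof}[Proof of Theorem \ref{genusone}] Let $B$ be a $2\times2$ Seifert matrix for $K$. For $|t|=1$ we have
\[
\Delta_K(t)=1-|1-t|^2\det B,\qquad \det\bigl((1-t)B+(1-\bar t)B^T\bigr)=-|1-t|^2\Delta_K(t).
\]
If $\det B\geq1$ and $t=e^{2i\theta}$ with $\theta\in[\pi/3,2\pi/3]$, then $|1-t|^2\geq3$ and $\Delta_K(t)<0$. The Hermitian matrix above is then definite, and Theorem \ref{signature} gives $\theta\in\Theta(K)$.

We may thus assume that $\det B\leq0$, so that $\Delta_K$ has no root on the unit circle. As $\Theta(K)$ is closed and symmetric, it suffices to show that it contains $[\pi/3,\pi/2)$. Suppose that some $\theta$ in this interval is missing.

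Let $T\subset Y$ be the capped-off Seifert surface. Choose a neighborhood $T\times[0,1]$ that $J$ meets in a single fiber. For $c\in\pi_1(T)=\Z^2$, consider the Dehn twist $(x,s)\mapsto(x+sc,s)$, smoothed and extended by the identity. It is an orientation-preserving diffeomorphism of $Y$, and it takes $J$ to a knot $J_c$ freely homotopic to the product of $J$ and $c$. Let $a,b$ generate $\pi_1(T)$. By Theorem \ref{localize}, there is a flat connection $A$ on $P$ with
\[
\alpha_{J_c}(A)>\theta\geq\pi/3\qquad\text{for all }c\in\{1,a,b,ab\}.
\]

Since $w_2(P)$ is non-zero on $T$, the lifts to $SU(2)$ of the holonomies around $a$ and $b$ anticommute. After conjugation they are $i$ and $j$. Let $v$ be a unit quaternion lifting the holonomy around $J$. The four numbers $\cos\alpha_{J_c}(A)$ are the absolute values of the real parts of $v$, $vi$, $vj$ and $vk$. Up to sign, these are the four coordinates of $v$. Hence
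\[
1=|v|^2=\sum_{c}\cos^2\alpha_{J_c}(A)<4\cos^2(\pi/3)=1,
\]
a contradiction. This proves the first assertion.

For the second, take $k=\lfloor(d-1)/2\rfloor$. Then $\pi k/d\in[\pi/3,\pi/2)$ for odd $d\geq3$ and for even $d\geq6$, and Lemma \ref{angles} applies.
\end{proof}

Theorem \ref{main}(1) follows, since even degrees were treated in Section \ref{covers}. The conclusions of Theorem \ref{genusone} also hold for any knot whose group surjects onto that of a genus one knot by a map taking meridians to meridians.

\subsection{Covers of large degree} We begin with a fact about Fox matrices. For $3$-manifolds it reflects Turaev's relation between torsion and the linking form \cite{Tur}, but it has a direct proof.

\begin{lemma}\label{acyclic} Let $G$ be a group with a finite presentation having equally many generators and relators. If its abelianization $H$ is finite and non-trivial, then $H^1(G;\C_\chi)=0$ for some non-trivial character $\chi:H\to U(1)$.
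\end{lemma}

\begin{proof} Let $B$ be the $m\times m$ Fox matrix of the presentation, with entries in $\Z[H]$. Its augmentation $B_0$ presents $H$, so $|\det B_0|=|H|$. For non-trivial $\chi$,
\[
\dim H^1(G;\C_\chi)=m-1-\operatorname{rank}\chi(B).
\]
If this is never zero, then every $(m-1)\times(m-1)$ minor of $B$ is killed by all non-trivial characters. Such an element of $\Z[H]$ is an integer multiple of $\sum_{h\in H}h$, so its augmentation is divisible by $|H|$. Thus all cofactors of $B_0$ are divisible by $\det B_0$, and $B_0^{-1}$ is integral. This forces $|H|=1$.
\end{proof}

\begin{proposition}\label{det} If $\det K\neq1$, then $\Theta(K)$ contains a neighborhood of $\pi/2$.
\end{proposition}

\begin{proof} A Heegaard splitting gives a presentation of $G=\pi_1(\Sigma_2(K))$ as in Lemma \ref{acyclic}, and $|H|=\det K$ is odd. Let $\chi$ be the character provided by the lemma. We have $\bar\Gamma=\Gamma/\langle\!\langle\mu^2\rangle\!\rangle=G\rtimes\Z/2$, and $\mu$ acts on $H$ by $-1$. So $\chi$ extends to a non-abelian dihedral representation $\bar\Gamma\to SO(3)$. This lifts to an irreducible $\rho:\Gamma\to SU(2)$ with $\rho(\mu)$ traceless. As a $G$-module, $\su=\R\oplus\C_\chi$. Hence $H^1(G;\su)=0$, and by the transfer $H^1(\bar\Gamma;\su)=0$.

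Take an $m$-bridge sphere for $K$. It splits $X$ into two handlebodies along a sphere $S$ with $2m$ holes. Consider representations sending all meridians to the conjugacy class of angle $\theta$, which is a $2$-sphere. The irreducible ones on $S$ form a manifold of dimension $4m-3$, because the product map is a submersion at an irreducible tuple. Near $\rho$, those extending over either handlebody form a submanifold of dimension $2m$. All three manifolds vary smoothly with $\theta$.

For $\theta=\pi/2$, a vector tangent to both submanifolds at $\rho$ is a cocycle $u$ on $\Gamma$ with $u(\mu)$ in the image of $1-\operatorname{Ad}\rho(\mu)$. Then $u(\mu^2)=0$, so $u$ descends to $\bar\Gamma$ and is a coboundary. The two tangent spaces therefore meet in dimension $3=2m+2m-(4m-3)$. The intersection at $\rho$ is thus transverse, and it persists for $\theta$ near $\pi/2$.
\end{proof}

\begin{proposition}\label{small} If $K$ is non-trivial and $\Theta(K)$ has empty interior, then $X$ contains an essential surface with meridional boundary.
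\end{proposition}

\begin{proof} The set $\{2\cos\theta:\theta\in\Theta(K)\}$ is semi-algebraic, so $\Theta(K)$ is finite. Consider the pairs $(\alpha,\beta)\in(\R/2\pi\Z)^2$ for which some irreducible representation has $\rho(\mu)=e^{i\alpha}$ and $\rho(\lambda)=e^{i\beta}$. By \cite[Theorem 1]{KM04}, applied to $1/k!$-surgery, for each $k$ there is such a pair with $\alpha+k!\,\beta=0$. If there were only finitely many pairs, one of them would satisfy this equation for infinitely many $k$. Then $\beta$ would have finite order and $\alpha=0$, which is impossible.

So some $\alpha$ occurs with infinitely many $\beta$. The $SL_2(\C)$ character variety then contains a curve on which $\tr\mu$ is constant and $\tr\lambda$ is not. At an ideal point of this curve, $\tr\lambda$ has a pole while $\tr\mu$ is finite. By Culler--Shalen theory \cite[Chapter 1]{CGLS}, $\mu$ is the boundary slope of an essential surface.
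\end{proof}

\begin{proof}[Proof of Theorem \ref{large} and Theorem \ref{main}(4)] By Propositions \ref{det} and \ref{small}, $\Theta(K)$ contains an open interval. For large $d$ this interval contains two points of the form $\pi k/d$, and at least one of them differs from $\pi/2$. Apply Lemma \ref{angles}.
\end{proof}

\begin{remark}\label{left} \normalfont Conjecture \ref{conj} would follow if $[\pi/3,2\pi/3]\subset\Theta(K)$ for every non-trivial knot. We do not know whether this holds. Theorem \ref{localize} is valid in any genus, but in higher genus we have no substitute for the Dehn twists along $T$. Our results show that a non-trivial knot with infinitely many cyclic branched covers lacking irreducible $SU(2)$-representations must have genus at least two, determinant $1$, and an essential meridional surface in its exterior.
\end{remark}

\end{document}
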